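\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\allowdisplaybreaks[2]

\title[A Liouville theorem for mixed $Q$-curvature]
{A sharp Liouville theorem for mixed $Q$-curvature\\
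and entire solutions of the log-determinant equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify conformal metrics on $\R^n$, $n\ge3$, with constant mixed
curvature $I_a=Q+a\sigma_2$. Nothing is assumed about volume, growth,
or decay.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=3pt]
\item For every $a\ge-4$, a metric with nonnegative scalar curvature
and positive constant $I_a$ is round. The bound $-4$ is optimal for
$n\ge5$. The theorem extends to $I_a=\Lambda R^\theta$ with $R>0$,
$\Lambda>0$, and $\theta\le1$.

\item Two one-sided curvature bounds on a ball imply a universal
weighted $L^2$ estimate for the deviation of the Schouten tensor from
its round value.

\item In dimension four, we determine the entire solutions with
nonnegative scalar curvature of the log-determinant equation, for a
range of coefficients containing those of the conformal Laplacian and
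the squared Dirac operator.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

There are two classical proofs that a conformal metric of constant
scalar curvature on the sphere is round. Obata~\cite{Obata71}
integrates a divergence identity, while the method of moving planes
compares a solution with its reflections. The second proof survives
the removal of a point. Caffarelli, Gidas, and Spruck~\cite{CGS89}
used it to show that every conformal metric on $\R^n$ with positive
constant scalar curvature is round. Blow-up analysis needs this
stronger statement, because a limit profile comes with no information
at infinity.

Reflection methods also give the corresponding Liouville theorems for
$Q$-curvature, due to Lin~\cite{Lin98} and Wei and Xu~\cite{WeiXu99},
and for $\sigma_k$-curvature, due to A.~Li and Y.~Y.~Li~\cite{LiLi05}.
Obata's argument is harder to carry over to $\R^n$. A cutoff function
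produces an error term, and the standard bounds for this term are
effective only in low dimensions. For example, the integral proof of
Chang, Gursky, and Yang~\cite{CGY03} for the entire $\sigma_2$ equation
is unconditional for $n=4,5$ and assumes finite volume for $n\ge6$.

This paper concerns the mixed curvatures
\[
 I_a(g)\coloneqq Q_g+a\,\sigma_2(A_g),\qquad a\in\R.
\]
On a locally conformally flat manifold, every fourth-order conformally
variational scalar invariant of weight $-4$ is a multiple of one of
them; see Case, Lin, and Yuan~\cite{CLY19}. In dimension four they
occur in the Euler--Lagrange equations of regularized
determinants~\cite{BO91}. Rigidity on the sphere, and more generally in
closed positive Einstein conformal classes, was developed by
Gursky~\cite{Gursky97}, V\'etois~\cite{Vetois24}, Case~\cite{Case24},
and M.~Li and J.~Wei~\cite{LiWei25}. W.~Wu~\cite{WuMixed} recently
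obtained it, under nonnegative scalar curvature, in the optimal range
$a\ge-4$.

All of these proofs integrate an identity over a closed manifold.
When $a\ne0$, the equation $I_a(g)=\Lambda$ contains the full Hessian of
the conformal factor quadratically, and we know of no way to apply
moving planes to it. To our knowledge, the Liouville problem on $\R^n$
has remained open for $a\ne0$. We solve it for $\Lambda>0$ and
$R_g\ge0$ throughout the range $a\ge-4$, in all dimensions $n\ge3$.

\paragraph{\textbf{Curvature notation.}}
Let $n\ge3$. We write
\[
 J_g\coloneqq\frac{R_g}{2(n-1)},\qquad
 A_g\coloneqq\frac{\Ric_g-J_g\,g}{n-2},\qquad
 A_g^\circ\coloneqq A_g-\frac{J_g}{n}\,g,
\]
so that $J_g=\tr_gA_g$. With $\Delta_g=\tr_g\nabla_g^2$, set
\[
 \sigma_2(A_g)\coloneqq\frac12\bigl(J_g^2-|A_g|_g^2\bigr),\qquad
 Q_g\coloneqq-\Delta_gJ_g-2|A_g|_g^2+\frac n2J_g^2.
\]
Since $|A_g|_g^2=|A_g^\circ|_g^2+J_g^2/n$, we have
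\begin{equation}\label{intro:Ia}
 I_a(g)=-\Delta_gJ_g-\alpha|A_g^\circ|_g^2+\kappa J_g^2,
 \qquad
 \alpha\coloneqq\frac{a+4}{2},\quad
 \kappa\coloneqq\frac{(n-1)a+n^2-4}{2n}.
\end{equation}
The unit round metric $g_{\mathrm{rd}}$ has $J=n/2$ and
$I_a=\kappa n^2/4$.

\paragraph{\textbf{Conformal metrics.}}
The Euclidean metric is $\delta$, and $B_L$ is the Euclidean ball of
radius $L$ about the origin. A conformal metric is $g=u^2\delta$, with
$u$ smooth and positive. Operators and norms without a subscript refer
to $\delta$. We call $g$ \emph{round} if
\begin{equation}\label{intro:bubble}
 u(x)=\frac{2s\lambda}{1+\lambda^2|x-x_0|^2}
\end{equation}
for some $s,\lambda>0$ and $x_0\in\R^n$. Then $(\R^n,g)$ is a sphere of
radius $s$ with one point removed.

\subsection{Entire metrics of constant mixed curvature}

\begin{maintheorem}[Liouville theorem]\label{main:liouville}
Let $n\ge3$, $a\ge-4$, $\theta\le1$, and $\Lambda>0$. Suppose that
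$g=u^2\delta$ satisfies
\begin{equation}\label{intro:equation}
 R_g>0,\qquad I_a(g)=\Lambda R_g^{\theta}\qquad\text{on }\R^n.
\end{equation}
Then $\kappa>0$ and $g$ is round. When $\theta=0$, it is enough to
assume $R_g\ge0$.
\end{maintheorem}

For $n\ge5$, the inequality $\kappa>0$ follows from $a\ge-4$. For $n=4$
it means $a>-4$, and for $n=3$ it means $a>-5/2$. Thus
\eqref{intro:equation} has no solution for the remaining values of
$a\ge-4$ in these two dimensions.

\paragraph{\textbf{Comparison with earlier work.}}
Two cases of Theorem~\ref{main:liouville} have been studied before, both
with $a=0$. For $\theta=0$ and $n\ge5$ it is Lin's
theorem~\cite{Lin98}, which needs no sign condition. H.~Li, T.~Wu, and
Zhou~\cite{LWZ26} have extended that theorem to complete manifolds of
nonnegative Ricci curvature. For $\theta=1$, the classification was
posed as an open problem by Ge, G.~Wang, and W.~Wei~\cite{GWW26}, and
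Lu~\cite{Lu26} solved it for $n\ge5$.

For $a\ne0$ and $n\ge4$, the results of~\cite{WuMixed} classify the
solutions that extend smoothly to the sphere.
Theorem~\ref{main:liouville} shows that every solution extends.

The hypothesis $a\ge-4$ is optimal for $n\ge5$. For each $a<-4$
sufficiently close to $-4$, Wu~\cite[Theorem~B]{WuMixed} constructs a
non-Einstein conformal metric on $\mathbb S^n$ with $R_g>0$ and
$I_a(g)=I_a(g_{\mathrm{rd}})>0$. Stereographic projection turns it into a
nonround solution of~\eqref{intro:equation} with $\theta=0$. The sign
condition on $R_g$ cannot be dropped in general either: Chang and
W.~Chen~\cite{CC01} found nonround metrics of positive constant
$Q$-curvature on $\R^4$.

\subsection{A universal local estimate}

The main step toward Theorem~\ref{main:liouville} is local, and it uses
only inequalities.

\begin{maintheorem}[Local estimate and rigidity]\label{main:local}
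Let $n\ge3$, and let $a\in\R$ be such that $\kappa>0$. Consider the
conditions
\begin{equation}\label{intro:inequalities}
 R_g\ge n(n-1),\qquad
 \frac{I_a(g)}{R_g}\le\frac{I_a(g_{\mathrm{rd}})}{n(n-1)}.
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $g=u^2\delta$ is smooth on $\overline{B_{2L}}$ and satisfies
\eqref{intro:inequalities} there, then
\begin{equation}\label{intro:estimate}
 \int_{B_L}u\,\Bigl|A_g-\frac12g\Bigr|_g^2\,\dd v_g\le\frac{C(n,a)}{L}.
\end{equation}
\item If $g=u^2\delta$ satisfies \eqref{intro:inequalities} on $\R^n$,
then $g$ is round, with $s=1$.
\end{enumerate}
\end{maintheorem}

The constant in~\eqref{intro:estimate} does not depend on the size of
$u$ or on the volume of $g$. The cylindrical metric
$\frac{n-2}{n}|x|^{-2}\delta$ satisfies~\eqref{intro:inequalities} on
$\R^n\setminus\{0\}$ when $a\ge-4$. On balls of radius $L$ centered at
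distance $3L$ from the origin, it shows that the rate $1/L$ cannot be
improved. It also shows that part~\textup{(ii)} fails after one more
point is removed.

\subsection{The log-determinant equation}

Branson and {\O}rsted~\cite{BO91} computed the conformal variation of the
determinant of a conformally covariant operator in dimension four. For
$g=e^{2w}\delta$, the associated Euler--Lagrange equation is
\begin{equation}\label{intro:logdet}
 \frac{\gamma_2}{2}\Delta^2w
 +6\gamma_3\Delta\bigl(\Delta w+|\nabla w|^2\bigr)
 -12\gamma_3\dv\bigl[\bigl(\Delta w+|\nabla w|^2\bigr)\nabla w\bigr]
 =\mu e^{4w}.
\end{equation}
The constants $\gamma_2,\gamma_3$ depend on the operator; we follow the
normalization of Esposito and Malchiodi~\cite{EM}.

\begin{maintheorem}[Entire log-determinant metrics]\label{main:logdet}
Assume $\gamma_2(\gamma_2+12\gamma_3)>0$ and $\gamma_2\mu>0$. Every
smooth solution of~\eqref{intro:logdet} on $\R^4$ with
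$\Delta w+|\nabla w|^2\le0$ has the form
\[
 e^{w(x)}=\Bigl(\frac{3\gamma_2}{\mu}\Bigr)^{1/4}
 \frac{2\lambda}{1+\lambda^2|x-x_0|^2},
 \qquad\lambda>0,\quad x_0\in\R^4.
\]
In particular, its volume is finite and
$\mu\int_{\R^4}e^{4w}\,\dd x=8\pi^2\gamma_2$.
\end{maintheorem}

\paragraph{\textbf{Comparison with earlier work.}}
The hypothesis on the coefficients holds whenever $\gamma_2\gamma_3>0$.
This includes the conformal Laplacian and the squared Dirac operator,
whose critical metrics on $\mathbb S^4$ were classified by
Gursky~\cite{Gursky97}. Esposito and Malchiodi~\cite{EM} showed that
blow-up on a closed four-manifold concentrates curvature in quanta of
$8\pi^2\gamma_2$, provided $\gamma_2/\gamma_3\ge6$.
Theorem~\ref{main:logdet} identifies the entire solutions of nonnegative
scalar curvature, with no volume hypothesis. The determinant of the
Paneitz operator lies outside our range, and it has nonround critical
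metrics already on $\mathbb S^4$~\cite{GM12}.

\subsection{Method of proof}

We first show that~\eqref{intro:equation} forces $R_g$ to be at least
the scalar curvature of the round solution. On a closed manifold one
reads this off at a minimum point. On $\R^n$ we obtain it from a
subharmonic function that is dominated by the Yamabe conformal factor.
Earlier pointwise estimates for the case $a=0$ include that of Fazly,
J.~Wei, and Xu~\cite{FWX15}.

Given this lower bound, the reference-curvature identity of
Wu~\cite{WuMixed,WuSigma} provides a vector field with nonnegative
divergence. We change one of its coefficients so that the divergence
controls the full tensor $A_g-\frac12g$.

The main point is the choice of cutoff. Put $v=1/u$. For the round
metric~\eqref{intro:bubble}, the map
\[
 z(x)=x-\frac{n\nabla v}{\Delta v}
\]
is constant and equal to $x_0$. For a general metric it gives the center
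of the best approximating round metric, and its derivative is controlled
by $A_g^\circ$ and $\nabla R_g$. When $R_g=n(n-1)$, it is the horizontal
part of Epstein's map into hyperbolic space~\cite{Epstein84,EGM09}.

We cut off in $z$ instead of $x$. The cutoff error is then quadratic in
the curvature deviation and can be absorbed. A truncation keeps $z$
close to $x$. It acts only where $u$ is small, and there the error is
bounded explicitly. The term containing $\nabla R_g$ is handled with a
bounded test function of the kind used by Boccardo and
Gallou\"et~\cite{BG89}. An iteration as in Giaquinta and
Giusti~\cite{GG82} completes the estimate.

\section{Divergence identities}\label{sec:identities}

Write $g=v^{-2}\delta$ and $J=J_g$. The conformal transformation laws are
\begin{equation}\label{id:conformal}
 g^{-1}A_g=v\nabla^2v-\frac12|\nabla v|^2\Id,\qquad
 J=v\Delta v-\frac n2|\nabla v|^2,\qquad
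 \Delta_gf=v^n\dv(v^{2-n}\nabla f).
\end{equation}
With $W\coloneqq v^{-(n-2)/2}$, they give
\begin{equation}\label{id:covariance}
 \Delta(Wf)=v^{-2}W\Bigl(\Delta_gf-\frac{n-2}{2}Jf\Bigr).
\end{equation}
We use the abbreviations
\begin{equation}\label{id:notation}
 E\coloneqq\nabla^2v-\frac{\Delta v}{n}\Id,\quad
 b\coloneqq J-\frac n2,\quad
 q\coloneqq\frac bv,\quad
 p\coloneqq\frac{1+|\nabla v|^2}{2v},\quad
 \omega\coloneqq v^{1-n}.
\end{equation}
Then $|A_g^\circ|_g^2=v^2|E|^2$ and $\Delta v=np+q$. Consequently,
\begin{equation}\label{id:first}
 \nabla^2v=E+\Bigl(p+\frac qn\Bigr)\Id,\qquad
 v\nabla p=E\nabla v+\frac qn\nabla v,\qquad
 v\nabla q=\nabla b-q\nabla v.
\end{equation}

\begin{lemma}\label{id:lemma}
Let $D\coloneqq v^{-1}\langle\nabla b,\nabla v\rangle$. For every smooth
positive $v$,
\begin{align}
 \dv(\omega E\nabla v)&=\omega\Bigl(|E|^2+\frac{n-1}{n}D\Bigr),
 \label{id:one}\\
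 \dv(\omega q\nabla v)&=\omega\Bigl(D+q^2+\frac{nq}{v}-npq\Bigr),
 \label{id:two}\\
 \dv(\omega\nabla b)&=\omega\bigl(v^{-2}\Delta_gJ-D\bigr).
 \label{id:three}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{id:first}, $v\nabla\Delta v=nE\nabla v+\nabla b$. Hence
\[
 \dv E=\frac{n-1}{n}\nabla\Delta v
 =\frac{n-1}{v}E\nabla v+\frac{n-1}{nv}\nabla b.
\]
In $\dv(\omega E\nabla v)$, the first term on the right cancels the
derivative of $\omega$. Since $\langle E,\nabla^2v\rangle=|E|^2$, we
obtain~\eqref{id:one}, which is Obata's identity. Next,
\[
 \dv(\omega q\nabla v)=\dv(v^{-n}b\nabla v)
 =\omega\Bigl[D+q\Bigl(\Delta v-\frac{n|\nabla v|^2}{v}\Bigr)\Bigr].
\]
Substituting $\Delta v=np+q$ and $|\nabla v|^2/v=2p-1/v$
gives~\eqref{id:two}. Finally, \eqref{id:three} follows
from~\eqref{id:conformal} on writing $\omega=v^{-1}v^{2-n}$.
\end{proof}

\paragraph{\textbf{The standing hypotheses.}}
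By~\eqref{intro:Ia}, the conditions~\eqref{intro:inequalities} are
equivalent to
\begin{equation}\label{id:hyp}
 b\ge0,\qquad \Delta_gJ+\alpha|A_g^\circ|_g^2\ge\kappa Jb.
\end{equation}
The coefficients in~\eqref{intro:Ia} satisfy
\[
 \frac{n}{n-1}(1+\kappa)-\alpha=\frac{n(n-2)}{2(n-1)}.
\]
In the proof of Theorem~\ref{main:local} we use only that
\begin{equation}\label{id:range}
 \kappa>0,\qquad \alpha<\frac{n}{n-1}(1+\kappa).
\end{equation}
Fix $\tau\in(0,\kappa)$ such that $\alpha<\frac{n}{n-1}(1+\tau)$, and set
\begin{equation}\label{id:YH}
 Y\coloneqq\nabla b+\frac{n(1+\tau)}{n-1}E\nabla v-\tau q\nabla v,
 \qquad
 H\coloneqq|E|^2+q^2+pq.
\end{equation}
For $\tau=\kappa$, the field $Y$ would correspond to the one
in~\cite[Proposition~2.2]{WuMixed}, with reference scalar curvature
$n(n-1)$. Taking $\tau<\kappa$ produces the term $q^2$ below.

\begin{proposition}[Coercive divergence]\label{id:coercive}
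Assume \eqref{id:hyp} and \eqref{id:range}. There is
$c_0=c_0(n,\alpha,\kappa)>0$ such that
\[
 \dv(\omega Y)\ge c_0\,\omega H.
\]
\end{proposition}

\begin{proof}
Dividing the second inequality in~\eqref{id:hyp} by $v^2$ gives
\begin{equation}\label{id:lapJ}
 v^{-2}\Delta_gJ\ge-\alpha|E|^2+\kappa q^2+\frac{n\kappa q}{2v}.
\end{equation}
Apply Lemma~\ref{id:lemma} to the three terms of $Y$. The coefficient of
$D$ is $-1+(1+\tau)-\tau=0$. Therefore
\begin{align*}
 \omega^{-1}\dv(\omega Y)
 &\ge\Bigl(\frac{n(1+\tau)}{n-1}-\alpha\Bigr)|E|^2+(\kappa-\tau)q^2
   +\frac{n\kappa q}{2v}-\frac{n\tau q}{v}+n\tau pq\\
 &=\Bigl(\frac{n(1+\tau)}{n-1}-\alpha\Bigr)|E|^2+(\kappa-\tau)q^2
   +\frac{nq}{2v}\bigl(\kappa-\tau+\tau|\nabla v|^2\bigr).
\end{align*}
Since $q\ge0$, the last term is at least
$n\min\{\tau,\kappa-\tau\}\,pq$.
\end{proof}

\section{A lower bound for the scalar curvature}\label{sec:lower}

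The next proposition replaces the minimum principle that is available on
a closed manifold.

\begin{proposition}\label{low:bound}
Let $g=v^{-2}\delta$ be a conformal metric on $\R^n$, $n\ge3$, with
$J>0$. Suppose that, for some constants $J_0>0$ and $c>0$,
\begin{equation}\label{low:hyp}
 \Delta_gJ\le-cJ(J_0-J)\qquad\text{on }\{J<J_0\}.
\end{equation}
Then $J\ge J_0$ on $\R^n$.
\end{proposition}

\begin{proof}
Set $\psi\coloneqq(1-J/J_0)_+$, so that $0\le\psi<1$. Choose an integer
$m\ge3$ with $mc\ge(n-2)/2$. On $\{\psi>0\}$, condition~\eqref{low:hyp}
says that $\Delta_g\psi\ge cJ\psi$. The function $\psi^m$ is of class
$C^2$, and
\[
 \Delta_g\psi^m\ge mcJ\psi^m\ge\frac{n-2}{2}J\psi^m
 \qquad\text{on }\R^n.
\]
Let $h\coloneqq W\psi^m$. By~\eqref{id:covariance},
\begin{equation}\label{low:subsuper}
 0\le h<W,\qquad \Delta h\ge0,\qquad
 -\Delta W=\frac{n-2}{2}v^{-2}JW>0.
\end{equation}

We claim that $\inf W=0$. The positive function $\Theta\coloneqq W-h$
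satisfies
\[
 \Theta\le m(1-\psi)W\le\frac{m}{J_0}JW.
\]
Together with~\eqref{low:subsuper}, this gives
\[
 -\Delta\Theta\ge-\Delta W\ge c'v^{-2}\Theta,
 \qquad c'\coloneqq\frac{(n-2)J_0}{2m}.
\]
Multiply by $\chi^2/\Theta$, where $\chi\in C_c^\infty(\R^n)$, and
integrate by parts:
\[
 c'\int v^{-2}\chi^2\,\dd x
 \le\int\Bigl(2\chi\frac{\langle\nabla\chi,\nabla\Theta\rangle}{\Theta}
       -\chi^2\frac{|\nabla\Theta|^2}{\Theta^2}\Bigr)\dd x
 \le\int|\nabla\chi|^2\,\dd x.
\]
Replacing $\chi$ by $\chi(\cdot/L)$ and letting $L\to\infty$ shows that
$\inf v^{-2}=0$. This proves the claim.

Let $h_L$ be the harmonic function in $B_L$ with boundary values $W$.
By~\eqref{low:subsuper} and the maximum principle, $h\le h_L\le W$ in
$B_L$, and $h_L$ is nonincreasing in $L$. Its limit as $L\to\infty$ is a
nonnegative harmonic function on $\R^n$, hence a constant. This constant
is at most $\inf W=0$. Thus $h\equiv0$, which means $J\ge J_0$.
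\end{proof}

\section{The local estimate}\label{sec:local}

Throughout this section, $v$ is smooth and positive on
$\overline{B_{2L}}$, and \eqref{id:hyp} and \eqref{id:range} hold. The
constants $C$, $C_1$, and $c_1$ are positive and depend only on $n$,
$\alpha$, and $\kappa$.

\paragraph{\textbf{The truncation.}}
For a length $\ell>0$, define
\begin{equation}\label{loc:truncation}
 \bar p\coloneqq\max\Bigl\{p,\frac{v}{\ell^2}\Bigr\},\qquad
 \hat p\coloneqq\bar p+\frac qn,\qquad
 S\coloneqq\Bigl\{p\le\frac{v}{\ell^2}\Bigr\},
\end{equation}
and
\begin{equation}\label{loc:KG}
 K\coloneqq H+\bar p^{\,2}\mathbf 1_S,\qquad
 G\coloneqq\frac{\bar p\,|\nabla b|^2}{v\,\hat p^{\,2}}.
\end{equation}
The functions $\bar p$ and $\hat p$ are Lipschitz, and
$0<p\le\bar p\le\hat p$. Outside $S$ we have $\hat p=\Delta v/n$.

The inequalities $|\nabla v|^2\le2v\bar p$ and $v\le\ell^2\bar p$ give
\begin{equation}\label{loc:basic}
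 |\nabla v|\le\sqrt2\,\ell\,\bar p,\qquad
 |\nabla b|\le\ell\,\hat p\sqrt G,\qquad
 \frac{|\nabla v|\,|\nabla b|}{v}\le\sqrt2\,\hat p\sqrt G.
\end{equation}
Outside $S$, the gradient of $\bar p=p$ is given by~\eqref{id:first}.
Almost everywhere on $S$, we have $v\nabla\bar p=\bar p\nabla v$. Hence,
almost everywhere,
\begin{equation}\label{loc:basicK}
 \max\{|E|,\ q,\ \bar p-p\}\le\sqrt K,\qquad
 v|\nabla\bar p|\le2\sqrt K\,|\nabla v|.
\end{equation}

On $S$ we have $v^2\ge\ell^2vp\ge\ell^2/2$ and
$\omega\bar p^{\,2}=\ell^{-4}v^{3-n}$. Since $n\ge3$, it follows that
\begin{equation}\label{loc:error}
 \omega K\le\omega H+C\ell^{-n-1}.
\end{equation}
This explicit bound is the only cost of the truncation.

\begin{lemma}[The center map]\label{loc:center}
The Lipschitz map
\[
 z(x)\coloneqq x-\frac{\nabla v(x)}{\hat p(x)}
\]
satisfies
\[
 |z(x)-x|\le\sqrt2\,\ell,\qquad
 |\nabla z|\le\frac{C\sqrt{K+G}}{\hat p}\quad\text{almost everywhere}.
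\]
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{loc:basic}. By~\eqref{id:first},
\[
 \nabla z=\frac{(\bar p-p)\Id-E}{\hat p}
          +\frac{\nabla v\otimes\nabla\hat p}{\hat p^{\,2}},
 \qquad
 v\nabla\hat p=v\nabla\bar p+\frac{\nabla b-q\nabla v}{n}.
\]
By~\eqref{loc:basicK}, the first term of $\nabla z$ has norm at most
$C\sqrt K/\hat p$, and
$v|\nabla\hat p|\le3\sqrt K|\nabla v|+|\nabla b|$. Using
$|\nabla v|^2\le2v\hat p$ and the last inequality in~\eqref{loc:basic},
we obtain
\[
 |\nabla v|\,|\nabla\hat p|\le\hat p\,\bigl(6\sqrt K+\sqrt{2G}\bigr).
\]
This bounds the second term.
\end{proof}

Proposition~\ref{id:coercive} does not control $G$. The following lemma
supplies the missing term.

\begin{lemma}[The gradient of the scalar curvature]\label{loc:gradient}
The Lipschitz function $\phi\coloneqq q/\hat p$ satisfies
$0\le\phi\le n$ and
\[
 \dv(\omega\phi\nabla b)\ge\omega\Bigl(\frac12G-CK\Bigr)
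 \qquad\text{almost everywhere}.
\]
\end{lemma}

\begin{proof}
The bounds on $\phi$ follow from $q\ge0$ and $\hat p\ge q/n$.
By~\eqref{id:three},
\[
 \omega^{-1}\dv(\omega\phi\nabla b)
 =\langle\nabla\phi,\nabla b\rangle+\phi\,v^{-2}\Delta_gJ-\phi D.
\]
Inequalities~\eqref{id:lapJ}, \eqref{loc:basic}, and~\eqref{loc:basicK}
give
\[
 \phi\,v^{-2}\Delta_gJ\ge-n|\alpha|K,\qquad
 |\phi D|\le q\sqrt{2G}\le\sqrt{2KG}.
\]
For the remaining term, \eqref{id:first} yields
\[
 \nabla\phi=\frac{\bar p\nabla q-q\nabla\bar p}{\hat p^{\,2}}
 =\frac{\bar p\nabla b}{v\hat p^{\,2}}
  -\frac{q\,(\bar p\nabla v+v\nabla\bar p)}{v\hat p^{\,2}}.
\]
Hence, by~\eqref{loc:basic} and~\eqref{loc:basicK},
\[
 \langle\nabla\phi,\nabla b\rangle
 \ge G-\frac{q\,(\bar p+2\sqrt K)}{\hat p}\sqrt{2G}
 \ge G-(1+2n)\sqrt{2KG}.
\]
Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:local}]
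\emph{Part \textup{(i)}.} We prove the stronger estimate
\begin{equation}\label{loc:goal}
 \int_{B_L}\omega H\,\dd x\le\frac CL.
\end{equation}
It implies~\eqref{intro:estimate}, because
\[
 u\,\Bigl|A_g-\frac12g\Bigr|_g^2\,\dd v_g
 =\omega\Bigl(|E|^2+\frac{q^2}{n}\Bigr)\dd x.
\]

\paragraph{\textbf{Step 1. The vector field.}}
Set $Z\coloneqq Y+\nu\phi\nabla b$. Here the constant $\nu>0$ is chosen
so that $\nu C\le c_0/2$, with $C$ as in Lemma~\ref{loc:gradient}. The
field $Z$ is Lipschitz. Proposition~\ref{id:coercive},
Lemma~\ref{loc:gradient}, and~\eqref{loc:error} give
\begin{equation}\label{loc:divZ}
 \dv(\omega Z)\ge c_1\omega(H+G)-C\ell^{-n-1}.
\end{equation}
By~\eqref{id:YH}, \eqref{loc:basic}, and~\eqref{loc:basicK},
\[
 |Z|\le C\bigl(|\nabla b|+\sqrt K\,|\nabla v|\bigr)
 \le C\ell\,\hat p\sqrt{K+G}.
\]
The factor $\hat p$ cancels against the one in Lemma~\ref{loc:center}.
Using~\eqref{loc:error} again, we find
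\begin{equation}\label{loc:flux}
 \omega|Z|\,|\nabla z|\le C\ell\bigl(\omega(H+G)+\ell^{-n-1}\bigr).
\end{equation}
The constants in~\eqref{loc:divZ} and~\eqref{loc:flux} do not depend on
$\ell$.

\paragraph{\textbf{Step 2. The cutoff.}}
Let $\varepsilon\in(0,1/2)$ be a constant to be chosen. For $j\ge0$, put
\[
 r_j\coloneqq(2-2^{-j})L,\qquad
 \rho_j\coloneqq\frac{r_{j+1}-r_j}{4}=2^{-j-3}L,\qquad
 \ell_j\coloneqq\varepsilon\rho_j.
\]
Denote by $G_j$, $Z_j$, and $z_j$ the objects defined above with
$\ell=\ell_j$. Choose $\zeta_j\in C_c^\infty(B_{r_j+2\rho_j})$ such that
\[
 0\le\zeta_j\le1,\qquad \zeta_j=1\text{ on }B_{r_j+\rho_j},\qquad
 |\nabla\zeta_j|\le\frac{2}{\rho_j},
\]
and set $\eta_j\coloneqq\zeta_j\circ z_j$. By Lemma~\ref{loc:center},
$|z_j(x)-x|<\rho_j$. Thus the Lipschitz function $\eta_j$ equals $1$ on
$B_{r_j}$ and has compact support in $B_{r_{j+1}}$.

Multiply~\eqref{loc:divZ} by $\eta_j$ and integrate by parts. Since
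$|\nabla\eta_j|\le2\rho_j^{-1}|\nabla z_j|$ and
$\ell_j/\rho_j=\varepsilon$, estimate~\eqref{loc:flux} gives
\begin{equation}\label{loc:step}
 c_1\int_{B_{r_j}}\omega(H+G_j)\,\dd x
 \le C\varepsilon\int_{B_{r_{j+1}}}\omega(H+G_j)\,\dd x
     +CL^n\ell_j^{-n-1}.
\end{equation}

\paragraph{\textbf{Step 3. Iteration.}}
When $\ell$ is halved, $\bar p$ does not decrease and $\hat p$ grows by a
factor of at most $4$. Hence $G_j\le16\,G_{j+1}$. Set
\[
 \Phi_j\coloneqq\int_{B_{r_j}}\omega(H+G_j)\,\dd x.
\]
Then~\eqref{loc:step} gives
\[
 \Phi_j\le C_1\varepsilon\,\Phi_{j+1}
        +C\varepsilon^{-n-1}\,\frac{2^{(n+1)j}}{L},
\]
where $C_1$ and $C$ are independent of $\varepsilon$ and $j$. Fix
$\varepsilon$ so that $C_1\varepsilon\le2^{-n-2}$. Iterating, we obtain
\[
 \Phi_0\le2^{-(n+2)k}\,\Phi_k+\frac CL\sum_{j=0}^{k-1}2^{-j}
 \qquad\text{for every }k\ge1.
\]
For every $\ell$ we have $G\le|\nabla b|^2/(vp)\le2|\nabla b|^2$. Since
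$v$ is smooth and positive on $\overline{B_{2L}}$, the sequence $\Phi_k$
is bounded. Letting $k\to\infty$ proves~\eqref{loc:goal}.

\smallskip
\emph{Part \textup{(ii)}.} Letting $L\to\infty$ in~\eqref{loc:goal} gives
$E=0$ and $q=0$. By~\eqref{id:first}, the function $p$ is a positive
constant $\lambda$, and $\nabla^2v=\lambda\Id$. Thus
$v=\frac\lambda2|x-x_0|^2+v(x_0)$ for some $x_0\in\R^n$. Evaluating
$p=\lambda$ at $x_0$ gives $v(x_0)=1/(2\lambda)$. This
is~\eqref{intro:bubble} with $s=1$.
\end{proof}

\section{Classification of entire solutions}\label{sec:entire}

\begin{proof}[Proof of Theorem~\ref{main:liouville}]
By~\eqref{intro:Ia}, the equation reads
\begin{equation}\label{ent:equation}
 \Delta_gJ+\alpha|A_g^\circ|_g^2=\kappa J^2-\Lambda_1J^\theta,
 \qquad \Lambda_1\coloneqq(2n-2)^\theta\Lambda>0.
\end{equation}
The hypothesis $a\ge-4$ means $\alpha\ge0$. If $\theta=0$ and $J\ge0$,
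then $J$ has no zeros. Indeed, a zero would be a minimum point, while
\eqref{ent:equation} would give $\Delta_gJ\le-\Lambda_1<0$ there. So
$J>0$ in all cases.

Suppose that $\kappa\le0$, and let $J_0>0$ be arbitrary. Since
$\theta\le1$, on $\{J<J_0\}$ we have
\[
 \Delta_gJ\le-\Lambda_1J_0^{\theta-1}J
 \le-\Lambda_1J_0^{\theta-2}J(J_0-J).
\]
Proposition~\ref{low:bound} then gives $J\ge J_0$ for every $J_0$, which
is impossible. Hence $\kappa>0$.

Replacing $g$ by $t^2g$, for a constant $t>0$, multiplies $\Lambda_1$ by
$t^{2\theta-4}$. We may therefore assume that
$\Lambda_1=\kappa(n/2)^{2-\theta}$. Since $\theta\le1$,
\begin{equation}\label{ent:crossing}
 \Lambda_1J^\theta\ge\frac{n\kappa}{2}J\quad\text{if }J\le\frac n2,
 \qquad
 \Lambda_1J^\theta\le\frac{n\kappa}{2}J\quad\text{if }J\ge\frac n2.
\end{equation}
The first inequality and $\alpha\ge0$ give~\eqref{low:hyp} with
$J_0=n/2$ and $c=\kappa$. Hence $J\ge n/2$ by
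Proposition~\ref{low:bound}. The second inequality now shows that
\eqref{id:hyp} holds on $\R^n$. By
Theorem~\ref{main:local}\textup{(ii)}, the metric $g$ is round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:logdet}]
For $g=e^{2w}\delta$ on $\R^4$, write $X\coloneqq\Delta w+|\nabla w|^2$.
Then
\[
 J=-e^{-2w}X,\qquad Q_g=e^{-4w}\Delta^2w,\qquad
 -\Delta_gJ=e^{-4w}\bigl(\Delta X-2\dv(X\nabla w)\bigr).
\]
Thus $R_g\ge0$, and~\eqref{intro:logdet} says that
$\frac{\gamma_2}{2}Q_g-6\gamma_3\Delta_gJ=\mu$. In dimension four,
$-\Delta_gJ=Q_g-4\sigma_2(A_g)$. The equation therefore becomes
\[
 I_a(g)=\frac{2\mu}{\gamma_2+12\gamma_3}>0,\qquad
 a\coloneqq-\frac{48\gamma_3}{\gamma_2+12\gamma_3}.
\]
Here $a+4=4\gamma_2/(\gamma_2+12\gamma_3)>0$, so $g$ is round by
Theorem~\ref{main:liouville}. A four-sphere of radius $s$ has $Q=6s^{-4}$
and volume $8\pi^2s^4/3$. Hence $s^4=3\gamma_2/\mu$, and both formulas
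follow.
\end{proof}

\begin{remark}[More general equations]
The variational structure of $I_a$ was not used. Let
$\kappa>0$ and $0\le\alpha<\frac{n}{n-1}(1+\kappa)$ be arbitrary. Let
$F\colon(0,\infty)\to(0,\infty)$ be continuous, with $F(t)/t$
nonincreasing. Then every conformal metric on $\R^n$ satisfying
\[
 J>0,\qquad-\Delta_gJ-\alpha|A_g^\circ|_g^2+\kappa J^2=F(J)
\]
is round. Indeed, $F(t)/t^2$ decreases from $\infty$ to $0$, so
$F(J_0)=\kappa J_0^2$ for exactly one $J_0>0$. After scaling, $J_0=n/2$.
Then~\eqref{ent:crossing} holds with $F(J)$ in place of
$\Lambda_1J^\theta$, and the proof concludes as before.
\end{remark}

\begin{remark}[Closed locally conformally flat manifolds]
Let $(M,g_0)$ be closed and locally conformally flat, and suppose that
$a\ge-4$ and $\kappa>0$. If $g=u^2g_0$ has $R_g\ge0$ and
$I_a(g)=I_a(g_{\mathrm{rd}})$, then evaluating~\eqref{intro:Ia} at a
minimum of $J$ gives $J\ge n/2$. Theorem~\ref{main:local}\textup{(i)},
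applied in finitely many conformally flat charts, yields the a priori
bound
\[
 \int_Mu\,\Bigl|A_g-\frac12g\Bigr|_g^2\,\dd v_g\le C(M,g_0,a).
\]
\end{remark}

\begin{remark}[Limits of the method]
The center map uses the affine structure of $\R^n$, so our proof does not
extend as it stands to complete Ricci-flat backgrounds. We have not
treated the case $\Lambda\le0$. We also do not know for which $a\ne0$ the
sign condition on $R_g$ can be omitted.
\end{remark}

\end{document}
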